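\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\HOM}{\textsf{(HOM)}}
\newcommand{\head}[1]{\vspace{2mm}\noindent\textbf{#1}}

\title{Submodular Order Maximization with a Hidden Order:\\ Tight Approximation Ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study cardinality-constrained maximization of a submodular order function when the order is hidden. Such a function has diminishing returns only along one permutation of its $n$ elements. If the permutation is given, the optimal approximation ratio with polynomially many value queries is essentially $2$. We determine the optimal ratio when the permutation is only promised to exist: it is $\Theta(\sqrt{n\log\log n}/\log n)$. More generally, with $Q\ge n^{10}$ queries and $\nu=n/\ln Q$ above an absolute constant, it is $\Theta(\sqrt{\nu\log\log\nu/\log\nu})$. Hence any constant-factor approximation, and any procedure that recovers an order, needs exponentially many queries. The promise still has value, because the optimal ratio for general monotone subadditive functions is $\Theta(\sqrt\nu)$. We also obtain the tight ratio when the order is known up to consecutive blocks. In that setting, a constant factor is attainable with polynomially many queries exactly when the blocks have size $O(\log n)$. Our algorithm runs greedy on an objective smoothed by a random set of log-uniform density. Our lower bound hides an additive function beneath a symmetric concave one.
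\end{abstract}

\noindent\textbf{Keywords:} Submodular Order Functions, Value Oracle Model, Approximation Algorithms, Query Complexity

\section{Introduction}\label{sec:intro}

Many subset selection problems in revenue management are not submodular, yet show diminishing returns when items are added in the right sequence. For example, under the Multinomial Logit (MNL) model, the best revenue attainable from a set of products behaves this way when products are added from the most to the least expensive. \citet{udwani2025} isolated this property under the name \emph{submodular order}. For monotone subadditive functions with such an order, he gave a $(2+\epsilon)$-approximation under a cardinality constraint, and showed that polynomially many queries cannot achieve $2-\epsilon$. His framework yields constant-factor algorithms for several constrained assortment problems.

These algorithms scan the elements in the submodular order, so they must be told what it is. For MNL, the prices reveal it. For the Markov chain model, \citet{udwani2025} extracts a partial substitute from optimal unconstrained assortments. In both cases the order comes from knowledge of the model. This raises a basic question about the class: is it tractable because an order \emph{exists}, or because the order is \emph{known}?

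Existing results do not decide the question. Greedy and local search can perform very poorly on these functions \citep{udwani2025}, but this does not exclude other methods. Polynomial lower bounds are known for subadditive functions \citep{mirrokni2008}, but they are not proved for functions that admit an order. To our knowledge, the best bounds available for a hidden order were the lower bound of $2-\epsilon$ above and upper bounds of order about $\sqrt n$ that use subadditivity alone. In this paper, we close this gap up to a constant factor, for query budgets ranging from polynomial to exponential.

\subsection{Model}\label{sec:model}

Let $N$ be a ground set of $n$ elements. All set functions $f:2^N\to\mathbb R_+$ in this paper are monotone and satisfy $f(\emptyset)=0$. We write $f(C\mid A)=f(C\cup A)-f(A)$. Given a total order $\prec$ on $N$, we write $A\prec C$ if every element of $A$ precedes every element of $C$. Following \citet{udwani2025}, the order is a \emph{strong submodular order} for $f$ if
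\begin{equation}\label{eq:order}
f(C\mid A)\le f(C\mid B)\qquad\text{whenever } B\subseteq A \text{ and } A\prec C.
\end{equation}
It is a \emph{weak submodular order} if \eqref{eq:order} holds whenever, in addition, $B\prec A\setminus B$. A function with a strong order is subadditive (Lemma~\ref{lem:prefix}). With a weak order, subadditivity is a separate assumption.

In the \textsf{Hidden Order Maximization} problem \HOM, we are given an integer $k\in\{1,\dots,n\}$ and a value oracle for a subadditive function $f$. We are promised that $f$ has a weak submodular order, and we receive no information about that order. The goal is to approximate
\[
\OPT=\max\{f(S):S\subseteq N,\ |S|\le k\}.
\]
A randomized algorithm has \emph{ratio} $\rho\ge1$ if, on every instance, it returns a feasible set of expected value at least $\OPT/\rho$. The resource we count is the number of oracle queries. Algorithms may use real arithmetic and sample uniform real numbers.

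We denote the query budget by $Q$, and define
\begin{equation}\label{eq:alpha}
\nu=\frac{n}{\ln Q},\qquad \alpha(\nu)=\sqrt{\frac{\nu\ln\ln\nu}{\ln\nu}}.
\end{equation}
Unless stated otherwise, we assume $Q\ge n^{10}$ and $\nu\ge\nu_0:=e^{21}$. On this range, $\alpha$ is increasing and unbounded. We make no attempt to optimize constants.

\head{Challenges in Analyzing \HOM.}
An algorithm for \HOM\ cannot evaluate the marginal value of an element with respect to its predecessors, and these are the quantities that certify near-optimality. It can evaluate marginals with respect to arbitrary sets, but those can all be zero at a very poor solution. On the hardness side, the usual approach plants a valuable set and masks it by taking a maximum with a symmetric function. The marginal value of an ordinary element then drops to zero when the planted part dominates, and becomes positive again once enough ordinary elements are added. A submodular order forbids such a recovery along the order, so a different mask is needed.

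\subsection{Main Results}\label{sec:results}

We give matching upper and lower bounds for \HOM, and then extend them to partially known orders.

\head{Algorithm for \HOM.} Our upper bound needs only a weak order.

\begin{theorem}\label{thm:upper}
There is a randomized algorithm for \HOM\ with ratio $48\,\alpha(\nu)$ that makes at most $n^5+\lceil\sqrt Q\rceil\le Q$ queries.
\end{theorem}

The main ingredient is an inequality in which the order does not appear. Fix a set $Z$, and suppose that every element has a small marginal value with respect to $Z$ together with a random set of log-uniform density. We show that $Z$ together with a random set of density $k/n$ is then worth $\Omega(\frac kn\ln\frac nk)\,\OPT$. Subadditivity alone does not give the logarithmic factor. A greedy procedure either finds such a set $Z$ or collects a constant fraction of $\OPT$. For small $k$ we use repeated sampling instead. The proof of Theorem~\ref{thm:upper} is in Section~\ref{sec:upper}.

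\head{Hardness of \HOM.} Our lower bound holds even for strong orders.

\begin{theorem}\label{thm:lower}
Every randomized algorithm for \HOM\ that makes at most $Q$ queries has ratio at least $\alpha(\nu)/28$. This remains true if $f$ is promised to have a strong submodular order.
\end{theorem}

To prove Theorem~\ref{thm:lower}, we plant an additive function beneath a concave function of the cardinality. The concave function has one linear piece for each dyadic scale of intersection with the planted set. The construction is given in Section~\ref{sec:lower}. The two theorems have the following consequences.

\begin{corollary}\label{cor:main}
The following hold for both weak and strong orders.
\begin{itemize}
\item[i)] For every fixed $c\ge10$, the optimal ratio for \HOM\ with $n^c$ queries is $\Theta(\sqrt{n\log\log n}/\log n)$.
\item[ii)] Achieving any fixed constant ratio requires $2^{\Omega(n)}$ queries.
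\item[iii)] Returning a weak submodular order with probability at least $1/2$ requires $2^{\Omega(n)}$ queries.
\end{itemize}
\end{corollary}

For comparison, Proposition~\ref{prop:subadd} in Appendix~\ref{app:subadd} shows that the optimal ratio for general monotone subadditive functions is $\Theta(\sqrt\nu)$. With polynomially many queries, the existence of an order is therefore worth a factor of $\Theta(\sqrt{\log n/\log\log n})$. Appendix~\ref{app:budget} shows that the ratio in part~i) is also optimal under a budget constraint.

\head{Partially Known Orders.} In practice one may have a coarse ranking, such as price tiers. We say that the order is \emph{known up to blocks of size $w$} if we are given a partition $B_1,\dots,B_m$ of $N$ into sets of size at most $w$, such that some strong submodular order satisfies $B_1\prec\cdots\prec B_m$. The case $w=1$ is that of a known order.

\begin{theorem}\label{thm:blocks}
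Suppose that the order is known up to blocks of size $w$, where $\nu_0\ln Q\le w\le n$. Then the optimal ratio with $Q$ queries is $\Theta(\alpha(w/\ln Q))$. Moreover, a constant ratio is attainable with polynomially many queries if and only if $w=O(\log n)$.
\end{theorem}

Thus the loss is governed by the size of the blocks, and not by their number. We prove Theorem~\ref{thm:blocks} in Section~\ref{sec:blocks}.

\subsection{Related Literature}

Our work draws on the study of submodular orders and on techniques from the value oracle model.

\head{Submodular Order Functions.}
The closest work is that of \citet{udwani2025}, who treats cardinality, budget and matroid constraints with a known order. His applications include joint assortment and customization \citep{elhousni2023} and constrained Markov chain assortment \citep{desir2020}. Our Lemma~\ref{lem:prefix}(iii) is a form of his interleaving bound, and Section~\ref{sec:blocks} applies his threshold rule to blocks. \citet{ahmadnejadsaein2025} observe that marginal values with respect to predecessors form budget-balanced, cross-monotonic cost shares, and use this to bound the correlation gap by $2$. We use these two properties of the shares in Lemma~\ref{lem:prefix} and Section~\ref{sec:blocks}.

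\head{Lower Bounds for Value Queries.}
Hiding a random set from an algorithm is a standard method, used for instance by \citet{mirrokni2008}, \citet{goemans2009} and \citet{svitkina2011}. Lemma~\ref{lem:hide} is this argument, and Proposition~\ref{prop:subadd} is a quantitative version of the familiar bound for subadditive functions. Our contribution is a mask that preserves a submodular order and loses no more than necessary. Its verification is an instance of the principle that partial minimization preserves submodularity \citep{topkis1978}.

\head{Smoothed Objectives and Sampling.}
\citet{filmus2014} guide local search by a weighted average of the objective over random subsets of a solution. \citet{hassidim2017} smooth a noisy objective by adding auxiliary elements before running greedy. Our smoothing is related to both, although its distribution and its purpose differ. Repeated sampling has been used to gain logarithmic factors in XOS maximization \citep{filmus2021}.

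\emph{Outline.} Section~\ref{sec:prelim} collects three basic lemmas. Sections~\ref{sec:upper}, \ref{sec:lower} and~\ref{sec:blocks} prove Theorems~\ref{thm:upper}, \ref{thm:lower} and~\ref{thm:blocks}, respectively. Section~\ref{sec:conclusion} discusses limitations and open questions.

\section{Preliminaries and Notation}\label{sec:prelim}

We first fix the parameters used in both bounds. We then state the facts we need about orders and random sets, whose proofs are in Appendix~\ref{app:prelim}.

\subsection{Parameters}

Write $\alpha=\alpha(\nu)$, and let
\[
L=\ln Q,\qquad y=\ln\nu,\qquad \tau=\frac{L}{\ln y},\qquad \kappa=\alpha\tau.
\]
The value $\kappa$ will be the hardest cardinality. Since $\alpha^2y=\nu\ln y$, we have $n=\alpha^2y\tau$. We also have $L\ge\ln n\ge y\ge21$. These facts give
\begin{equation}\label{eq:params}
\frac{n}{\kappa}=\alpha y\ge\sqrt\nu,\qquad 18\le\alpha\le\sqrt\nu,\qquad \ln y\ge3,\qquad \tau\ge1.
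\end{equation}
We let $O$ denote an optimal solution. By monotonicity, we may assume $|O|=k$. A \emph{null element} is one whose presence never changes the value of $f$. Adding null elements preserves subadditivity and both kinds of order.

\subsection{Prefix Marginals}

For $X\subseteq N$ and $i\in N$, let $X_{\prec i}=\{j\in X:j\prec i\}$. We call $f(i\mid X_{\prec i})$ the \emph{prefix marginal} of $i$.

\begin{lemma}\label{lem:prefix}
Let $\prec$ be a weak submodular order for $f$, and let $X,Y\subseteq N$.
\begin{itemize}
\item[(i)] $f(X)=\sum_{i\in X}f(i\mid X_{\prec i})$.
\item[(ii)] $f(i\mid X)\le f(i\mid X_{\prec i})$ for every $i\notin X$.
\item[(iii)] $f(Y)\le f(X)+\sum_{i\in Y\setminus X}f(i\mid X_{\prec i})$.
\item[(iv)] If the order is strong and $D\prec Y$, then $f(\,\cdot\mid D)$ is subadditive on the subsets of $Y$, and $\prec$ is a strong submodular order for it.
\end{itemize}
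\end{lemma}

\subsection{Random Sets}

Let $R(p)$ contain each element of $N$ independently with probability $p$. Let $u_k$ be the expected value of $f$ on a uniformly random $k$-subset of $N$.

\begin{lemma}\label{lem:random}
Let $f$ be subadditive. If $U$ is a uniformly random $j$-subset of $A$, where $1\le j\le|A|$, then $\EE[f(U)]\ge\frac{j}{2|A|}f(A)$. Moreover, $\EE[f(R(k/n))]\le2u_k$.
\end{lemma}

For lower bounds, we plant a uniformly random $k$-subset $T$ of $N$. For a fixed set $S$ and an integer $m\ge1$, a union bound over the $m$-subsets of $S$ gives
\begin{equation}\label{eq:tail}
\PP\bigl[|S\cap T|\ge m\bigr]\le\binom{|S|}{m}\Bigl(\frac kn\Bigr)^m\le\Bigl(\frac{ek|S|}{nm}\Bigr)^m.
\end{equation}

\begin{lemma}\label{lem:hide}
Let $f_0$ and $\{f_T\}$ be valid inputs. Suppose that, for every set $S$, we always have $f_T(S)\le f_0(S)+k$, and that $\PP[f_T(S)\ne f_0(S)]\le Q^{-2}$. Then, for every algorithm making at most $Q$ queries, there is a set $T$ such that its expected value on $f_T$ is at most $\max_{|S|\le k}f_0(S)+2$.
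\end{lemma}

\section{$O(\alpha)$-Approximation Algorithm for \HOM}\label{sec:upper}

In this section, we establish Theorem~\ref{thm:upper}. Throughout, $f$ is subadditive and has a weak submodular order $\prec$, which is used only in the analysis. We assume $\OPT>0$ and $k<n$, since the other cases are trivial.

\head{Road Map.}
Section~\ref{sec:smooth} defines the smoothed objective and proves the inequality that replaces knowledge of the order. Section~\ref{sec:greedy} turns this inequality into an algorithm whose ratio improves as $k$ grows. Section~\ref{sec:sample} analyzes a sampling algorithm that is effective for small $k$. Section~\ref{sec:combine} switches between the two at $k=\kappa$.

\subsection{The Smoothed Objective}\label{sec:smooth}

Let $\Lambda=\ln(n/k)$. A \emph{noise set} $X$ is generated by drawing $s$ uniformly from $[0,\Lambda]$ and then drawing $X$ from the law of $R(e^{-s})$. The smoothed objective is
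\[
H(Z)=\EE[f(Z\cup X)],\qquad Z\subseteq N.
\]

\begin{lemma}[Smoothing Inequality]\label{lem:smooth}
For every $Z\subseteq N$,
\[
\EE\bigl[f(Z\cup R(k/n))\bigr]\ \ge\ \frac{k}{2n}\Bigl[\OPT+\Lambda\Bigl(\OPT-\sum_{i\in O}H(i\mid Z)\Bigr)\Bigr].
\]
\end{lemma}

\begin{proof}
For $p\in(0,1]$, write $W=Z\cup R(p)$ and $G(p)=\EE[f(W)]$. For each $i\notin Z$, define
\[
\pi_i(p)=\EE\bigl[f(i\mid W_{\prec i})\bigr],\qquad m_i(p)=\EE\bigl[f(i\mid W\setminus\{i\})\bigr].
\]
The random variables inside both expectations are independent of the event $i\in R(p)$. By Lemma~\ref{lem:prefix}(ii), we have $m_i(p)\le\pi_i(p)$.

We first compare $G$ with its derivative. The function $G$ is a polynomial, and $G'(p)=\sum_{i\notin Z}m_i(p)$. Applying Lemma~\ref{lem:prefix}(i) to $W$ and discarding the nonnegative terms indexed by $Z$ gives $G(p)\ge p\sum_{i\notin Z}\pi_i(p)$. Hence
\begin{equation}\label{eq:gap}
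\frac{G(p)-pG'(p)}{p}\ \ge\ \sum_{i\notin Z}\bigl(\pi_i(p)-m_i(p)\bigr)\ \ge\ (1-p)\sum_{i\in O\setminus Z}\bigl(\pi_i(p)-m_i(p)\bigr)\ \ge\ 0.
\end{equation}

Next, we bring in the optimum. Applying Lemma~\ref{lem:prefix}(iii) to $W$ and $O$, and taking expectations, gives
\[
\OPT\le G(p)+(1-p)\sum_{i\in O\setminus Z}\pi_i(p).
\]
Let $h(p)=\sum_{i\in O}\EE[f(i\mid W)]$, and note that $h(p)=(1-p)\sum_{i\in O\setminus Z}m_i(p)$. Substituting these two relations into \eqref{eq:gap} eliminates the order:
\begin{equation}\label{eq:ode}
\frac{G(p)-pG'(p)}{p}\ \ge\ \OPT-G(p)-h(p).
\end{equation}

It remains to integrate. Let $\gamma(s)=e^sG(e^{-s})$. Then $\gamma'(s)$ is the left side of \eqref{eq:ode} at $p=e^{-s}$. By \eqref{eq:gap}, $\gamma$ is nondecreasing, so $G(e^{-s})\le e^{-s}\gamma(\Lambda)$ for $s\in[0,\Lambda]$. By the definition of the noise set, $\int_0^\Lambda h(e^{-s})\,ds=\Lambda\sum_{i\in O}H(i\mid Z)$. Therefore,
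\[
\gamma(\Lambda)-\gamma(0)\ \ge\ \Lambda\,\OPT-\gamma(\Lambda)-\Lambda\sum_{i\in O}H(i\mid Z).
\]
Since $\gamma(0)=f(N)\ge\OPT$ and $\gamma(\Lambda)=\frac nkG(k/n)$, the lemma follows.
\end{proof}

\subsection{The Smoothed Greedy Algorithm}\label{sec:greedy}

Algorithm~\ref{alg:greedy} runs greedy on $H$, and compares the result with one random set.

\begin{algorithm}[h]
\caption{Smoothed Greedy for \HOM}\label{alg:greedy}
\begin{algorithmic}[1]
\State Set $Z_0=\emptyset$ and $M=\lceil32k^2\ln(4nk)\rceil$.
\For{$j=0,\dots,k-1$}
\State Draw fresh independent noise sets $X_1,\dots,X_M$.
\State Choose $i\notin Z_j$ maximizing $\frac1M\sum_{r=1}^Mf(i\mid Z_j\cup X_r)$, and set $Z_{j+1}=Z_j\cup\{i\}$.
\EndFor
\State Draw a uniformly random $k$-subset $U$ of $N$, and return the better of $Z_k$ and $U$.
\end{algorithmic}
\end{algorithm}

\noindent\textbf{Query complexity.} The algorithm makes at most $k(n+1)M+2=O(n^4\log n)$ queries. This is at most $n^5$, because $n\ge\nu_0$.

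\begin{lemma}\label{lem:greedy}
Algorithm~\ref{alg:greedy} has ratio $\dfrac{24\,n}{k\,(2+\ln(n/k))}$.
\end{lemma}

\begin{proof}
By subadditivity, each sampled marginal of $i$ lies between $0$ and $f(\{i\})\le\OPT$. Condition on $Z_j$. By Hoeffding's inequality, the estimate in Step~4 differs from $H(i\mid Z_j)$ by more than $\OPT/(8k)$ with probability at most $2e^{-M/(32k^2)}\le1/(2nk)$. Hence, with probability at least $1/2$, all estimates have error at most $\OPT/(8k)$. We condition on a greedy run in which this happens.

Let $\beta=\frac{k}{4n}(2+\Lambda)$. The function $x(2-\ln x)$ is increasing on $(0,1]$, so $\beta\le1/2$. We distinguish two cases.

\emph{Case 1: in every round $j$, some element has $H(i\mid Z_j)\ge\OPT/(2k)$.} Then each selected element increases $H$ by at least $\OPT/(4k)$. By subadditivity,
\[
f(Z_k)\ge H(Z_k)-H(\emptyset)\ge\frac{\OPT}{4}\ge\frac\beta3\,\OPT.
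\]

\emph{Case 2: in some round $j$, every element has $H(i\mid Z_j)<\OPT/(2k)$.} Then $\sum_{i\in O}H(i\mid Z_j)\le\OPT/2$. Using Lemma~\ref{lem:smooth}, then subadditivity and monotonicity, and then Lemma~\ref{lem:random}, we obtain
\[
\beta\,\OPT\le\EE\bigl[f(Z_j\cup R(k/n))\bigr]\le f(Z_k)+\EE[f(R(k/n))]\le f(Z_k)+2u_k.
\]

In both cases, $\max\{f(Z_k),u_k\}\ge\beta\,\OPT/3$. The set $U$ is independent of the greedy run, so the conditional expected value of the output is at least this maximum. The unconditional expected value is thus at least $\beta\,\OPT/6$.
\end{proof}

\subsection{The Sampling Algorithm}\label{sec:sample}

Algorithm~\ref{alg:sample} spends its queries on finding a set that meets $O$ unusually often.

\begin{algorithm}[h]
\caption{Repeated Sampling for \HOM}\label{alg:sample}
\begin{algorithmic}[1]
\State Generate $\lceil\sqrt Q\rceil$ independent sets, each formed by $k$ uniform draws from $N$ with replacement.
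\State Return the best among these sets and the $n$ singletons.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:sample}
Let $f$ be subadditive, and let $\ell\ge1$ be an integer. Define $t=\lfloor k/\ell\rfloor$ and $q=\frac12\min\{1,\ell k/n\}$. If $t\ln(1/q)\le L/2$, then Algorithm~\ref{alg:sample} has ratio $11\ell$.
\end{lemma}

\begin{proof}
If $\ell>k$, the best singleton is worth at least $\OPT/k\ge\OPT/\ell$. Assume $\ell\le k$, so that $t\ge k/(2\ell)$.

Split the first $t\ell$ draws of each set into $t$ batches of size $\ell$. A batch meets $O$ with probability at least $1-e^{-\ell k/n}\ge q$. Call a set \emph{successful} if all its batches meet $O$. Each set is successful with probability at least $q^t\ge Q^{-1/2}$. Hence, some set is successful with probability at least $1-1/e$.

Condition on this event, and consider the first successful set. Take from each of its batches the first draw that lies in $O$. These are $t$ independent uniform draws from $O$. The number $j$ of distinct elements among them satisfies
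\[
\EE[j]=k\bigl(1-(1-1/k)^t\bigr)\ge(1-1/e)\,t.
\]
Given $j$, these elements form a uniformly random $j$-subset of $O$. By Lemma~\ref{lem:random} and monotonicity, the expected value of the output is at least
\[
\Bigl(1-\frac1e\Bigr)^2\frac{t}{2k}\,\OPT\ \ge\ \frac{(1-1/e)^2}{4\ell}\,\OPT\ \ge\ \frac{\OPT}{11\ell}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}\label{sec:combine}

We run Algorithm~\ref{alg:sample} if $k\le\kappa$, and Algorithm~\ref{alg:greedy} otherwise. In either case we make at most $n^5+\lceil\sqrt Q\rceil$ queries.

Suppose first that $k\le\kappa$. Let $v=\sqrt{k/\kappa}\in(0,1]$ and $\ell=\lceil2\alpha v\rceil$. In the notation of Lemma~\ref{lem:sample}, the relations \eqref{eq:params} give
\[
t\le\frac{v^2\alpha\tau}{2\alpha v}=\frac{v\tau}{2},\qquad \frac{\ell k}{n}\ge\frac{2v^3}{y},\qquad q\ge\frac{v^3}{y}.
\]
The function $v\ln(y/v^3)$ is nondecreasing on $(0,1]$, because $\ln y\ge3$. Hence $t\ln(1/q)\le\frac\tau2\ln y=L/2$, and Lemma~\ref{lem:sample} applies. The ratio is at most
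\begin{equation}\label{eq:small}
22\,\alpha\sqrt{k/\kappa}+11\ \le\ 33\,\alpha.
\end{equation}

Now suppose that $k>\kappa$. By Lemma~\ref{lem:greedy}, the ratio is at most $\psi(n/k)$, where $\psi(x)=24x/(2+\ln x)$ is increasing for $x\ge1$. By \eqref{eq:params}, we have $n/k<\alpha y$ and $\ln(\alpha y)\ge y/2$. Therefore,
\begin{equation}\label{eq:large}
\psi(n/k)\le\psi(\alpha y)\le48\,\alpha.
\end{equation}
This completes the proof.\hfill$\square$

\section{$\Omega(\alpha)$ Lower Bound for \HOM}\label{sec:lower}

In this section, we establish Theorem~\ref{thm:lower} and Corollary~\ref{cor:main}. We first construct the hard functions, then verify their properties, and finally apply Lemma~\ref{lem:hide}.

\subsection{Construction}

Let $k=\lfloor\kappa\rfloor$. Define the intercepts $b_j=2^j\lceil2\tau\rceil$ for $j\ge0$, and let $J$ be the smallest index with $b_J\ge k$. Define the slopes by
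\[
d_j=\frac kn\exp\Bigl(1+\frac{2L}{b_j}\Bigr)\quad(0\le j<J),\qquad a_j=\sum_{r=j}^{J-1}d_r\quad(0\le j\le J).
\]
In particular, $a_J=0$. We add one more line by setting $a_{-1}=1$ and $b_{-1}=0$.

We first bound the slopes. By \eqref{eq:params}, we have $k\ge9\tau>b_0$, so $J\ge1$. From $2^J\tau\le b_{J-1}<k\le\alpha\tau$, we get $J\le\log_2\alpha\le y$. Also, $2L/b_j\le2^{-j}\ln y$, and convexity gives $y^x\le1+xy$ for $x\in[0,1]$. Hence
\begin{equation}\label{eq:slope}
a_0\le\frac{ek}{n}\sum_{j=0}^{J-1}\bigl(1+2^{-j}y\bigr)\le\frac{3ey\,k}{n}\le\frac9\alpha\le\frac12.
\end{equation}
Thus $a_{-1}>a_0>\dots>a_J$.

For integers $t,s\ge0$, let
\[
c_j(t)=\max\{b_j+a_jt,\ t\},\qquad F(t,s)=\min_{-1\le j\le J}\{c_j(t)+a_js\}.
\]
For a $k$-subset $T$ of $N$, the planted function and its mask are
\[
f_T(S)=F\bigl(|S\cap T|,\,|S\setminus T|\bigr),\qquad f_0(S)=\min_{-1\le j\le J}\{b_j+a_j|S|\}.
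\]
Both are monotone and vanish on the empty set. The mask is a concave function of $|S|$, so it is submodular and is a valid input. Since $b_j+a_jt\le c_j(t)\le b_j+a_jt+t$, we have
\begin{equation}\label{eq:sandwich}
f_0(S)\le f_T(S)\le f_0(S)+k\qquad\text{for all }S\subseteq N.
\end{equation}
Finally, $c_j(t)\ge t=c_{-1}(t)$ for all $j$. Hence $F(t,0)=t$, and in particular $f_T(T)=k$.

\subsection{Proof of Theorem~\ref{thm:lower}}

The proof rests on two claims, which we prove after deriving the theorem from them.

\begin{claim}\label{claim:order}
Every order with $T\prec N\setminus T$ is a strong submodular order for $f_T$.
\end{claim}

\begin{claim}\label{claim:hide}
If $T$ is a uniformly random $k$-subset, then $\PP[f_T(S)\ne f_0(S)]\le Q^{-2}$ for every fixed $S$.
\end{claim}

By Claim~\ref{claim:order} and Lemma~\ref{lem:prefix}(iv), each $f_T$ is a valid input with a strong order. By Claim~\ref{claim:hide} and \eqref{eq:sandwich}, Lemma~\ref{lem:hide} applies. Thus, for every algorithm making at most $Q$ queries, there is a set $T$ on which its expected value is at most
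\[
b_0+a_0k+2\le3\tau+9\tau+2\tau=14\tau,
\]
where we used \eqref{eq:slope} and $\tau\ge1$. On the other hand, $\OPT\ge f_T(T)=k\ge\alpha\tau/2$. The ratio is therefore at least $\alpha/28$, which proves the theorem.

\begin{proof}[Proof of Claim~\ref{claim:order}]
We show that $\Delta(t,s)=F(t,s+1)-F(t,s)$ is nonincreasing in both arguments. It is nonincreasing in $s$, because $F(t,\cdot)$ is a minimum of affine functions.

For the first argument, view $c_j$ as a function of a real variable $t\ge0$. It has slope $a_j$ up to a point $\xi_j$, and slope $1$ afterwards. Here $\xi_{-1}=0$, and $\xi_j=b_j/(1-a_j)$ for $j\ge0$. By \eqref{eq:slope}, we have $\xi_j\le2b_j=b_{j+1}\le\xi_{j+1}$ for $0\le j<J$. So, as $j$ grows, the initial slope decreases and the kink moves to the right. It follows that
\begin{equation}\label{eq:incr}
c_j(t+1)-c_j(t)\ \ge\ c_{j'}(t+1)-c_{j'}(t)\qquad\text{whenever }j\le j'.
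\end{equation}
Let $j$ attain the minimum in $F(t+1,s)$, and let $j'$ attain the minimum in $F(t,s+1)$. If $j\ge j'$, then
\begin{align*}
F(t+1,s+1)+F(t,s)&\le c_j(t+1)+a_j(s+1)+c_{j'}(t)+a_{j'}s\\
&=F(t+1,s)+F(t,s+1)-(a_{j'}-a_j).
\end{align*}
If $j<j'$, then \eqref{eq:incr} gives
\begin{align*}
F(t+1,s+1)+F(t,s)&\le c_{j'}(t+1)+a_{j'}(s+1)+c_j(t)+a_js\\
&\le c_j(t+1)+a_js+c_{j'}(t)+a_{j'}(s+1)\\
&=F(t+1,s)+F(t,s+1).
\end{align*}
In both cases, $\Delta(t+1,s)\le\Delta(t,s)$.

Now let $B\subseteq A\prec\{i\}$. If $i\in T$, then $A\subseteq T$, and $f_T(i\mid A)=f_T(i\mid B)=1$. If $i\notin T$, then
\[
f_T(i\mid A)=\Delta(|A\cap T|,|A\setminus T|)\le\Delta(|B\cap T|,|B\setminus T|)=f_T(i\mid B).
\]
This proves \eqref{eq:order} when $C$ is a singleton. The general case follows by adding the elements of $C$ one at a time in the order $\prec$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:hide}]
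Let $j$ attain the minimum in $f_0(S)$. This index does not depend on $T$. Write $t=|S\cap T|$. If $c_j(t)=b_j+a_jt$, then $f_T(S)\le f_0(S)$, and equality holds by \eqref{eq:sandwich}. This condition always holds for $j=-1$, and it holds for $j\ge0$ whenever $t\le b_j$. Since $t\le k\le b_J$, only the indices $0\le j<J$ remain.

For such an index, minimality gives $b_j+a_j|S|\le b_{j+1}+a_{j+1}|S|$, that is, $d_j|S|\le b_j$. By the definition of $d_j$, this means
\[
\frac{ek|S|}{nb_j}\le e^{-2L/b_j}.
\]
Applying \eqref{eq:tail} with $m=b_j$ gives $\PP[t\ge b_j]\le e^{-2L}=Q^{-2}$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:main}}

For part~i), take $Q=n^c$. Then $\nu=n/(c\ln n)$ and $\alpha(\nu)=\Theta(\sqrt{n\log\log n}/\log n)$, so Theorems~\ref{thm:upper} and~\ref{thm:lower} give the result.

For part~ii), fix a ratio $\rho$, and choose a constant $\nu_1\ge\nu_0$ with $\alpha(\nu_1)>28\rho$. For large $n$, Theorem~\ref{thm:lower} shows that $\lfloor e^{n/\nu_1}\rfloor$ queries do not suffice.

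For part~iii), we use the following result of \citet{udwani2025}. Given a weak submodular order of a monotone subadditive function, his threshold algorithm finds a set of size at most $k$ and value at least $\frac{1-\epsilon}{2}\OPT$, using $O(\frac n\epsilon\log k)$ queries. It returns a feasible set within the same query bound for any input order. Running it with $\epsilon=1/2$ after an order-finding procedure yields ratio $8$ for \HOM. The claim now follows from part~ii).\hfill$\square$

\section{Tight Approximation for \HOM\ with a Partially Known Order}\label{sec:blocks}

In this section, we establish Theorem~\ref{thm:blocks}. The algorithm scans the blocks in their known sequence, and treats each block as a small instance of \HOM.

\subsection{Block Threshold Algorithm}

Suppose that $S$ lies in the blocks preceding a block $B$. By Lemma~\ref{lem:prefix}(iv), the function $g=f(\,\cdot\mid S)$ on $B$ is subadditive and has a strong order. For $1\le j\le\min\{k,|B|\}$, a \emph{$\rho$-subroutine} returns a set $C_j\subseteq B$ with $|C_j|\le j$. We require that, with probability at least $1-1/(2n)$,
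\begin{equation}\label{eq:sub}
\rho\,g(C_j)\ge\max\{g(C):C\subseteq B,\ |C|\le j\}.
\end{equation}

\begin{algorithm}[h]
\caption{Block Threshold with Guess $V$}\label{alg:block}
\begin{algorithmic}[1]
\State Set $S=\emptyset$ and $\theta=V/(2\rho k)$.
\For{$B=B_1,\dots,B_m$}
\State Let $g=f(\,\cdot\mid S)$ and $C_0=\emptyset$. Compute $C_j$ with the $\rho$-subroutine for $1\le j\le\min\{k,|B|\}$.
\State Among these sets, including $C_0$, add to $S$ one that maximizes $g(C)-\theta|C|$.
\State If $|S|>k$, split $S$ into two sets of size at most $k$, return the better one, and stop.
\EndFor
\State Return $S$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:block}
If $\OPT/2<V\le\OPT$, then Algorithm~\ref{alg:block} returns a feasible set of expected value at least $\OPT/(16\rho)$.
\end{lemma}

\begin{proof}
There are at most $\sum_B|B|=n$ calls to the subroutine, so all of them satisfy \eqref{eq:sub} with probability at least $1/2$. We show that the output is then worth at least $\OPT/(8\rho)$.

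Because $C_0$ is always a candidate, the algorithm maintains $f(S)\ge\theta|S|$. If it stops in Step~5, then $k<|S|\le2k$ and $f(S)>V/(2\rho)>\OPT/(4\rho)$. By subadditivity, the better part has at least half of this value.

Otherwise, let $S$ be the final set. For a block $B$, let $S^B$ be the part of $S$ in earlier blocks, let $g_B=f(\,\cdot\mid S^B)$, and let $C^B=S\cap B$. Expand $f(O\cup S)$ into prefix marginals. Since the order is strong, an element $i\in S$ contributes at most $f(i\mid S_{\prec i})$. An element $i\in(O\setminus S)\cap B$ contributes at most $f(i\mid S^B\cup(O\cap B)_{\prec i})$. Summing gives
\begin{equation}\label{eq:blocksum}
\OPT\le f(O\cup S)\le f(S)+\sum_Bg_B(O\cap B).
\end{equation}
Fix $B$ and let $j=|O\cap B|$. By \eqref{eq:sub} and the choice in Step~4,
\[
g_B(O\cap B)\le\rho\,g_B(C_j)\le\rho\bigl(\theta j+g_B(C^B)\bigr).
\]
We have $\sum_Bg_B(C^B)=f(S)$ and $\rho\theta k=V/2\le\OPT/2$. Substituting into \eqref{eq:blocksum} yields $\OPT\le(1+\rho)f(S)+\OPT/2$. Hence $f(S)\ge\OPT/(4\rho)$.
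\end{proof}

\subsection{Proof of Theorem~\ref{thm:blocks}}

Let $V_0=\max_if(\{i\})$, so that $V_0\le\OPT\le kV_0$. We run Algorithm~\ref{alg:block} for each guess $V=2^rV_0$ with integer $0\le r\le\log_2k$, and keep the best output. If $\OPT>0$, one guess satisfies the hypothesis of Lemma~\ref{lem:block}. The ratio is therefore $16\rho$.

To build the subroutine, let $\rho=96\,\alpha(w/\ln Q)$. Pad the block with null elements to size $w$, and apply Theorem~\ref{thm:upper} with $w$ in place of $n$. The value returned is at most the optimum, and its mean is at least $2/\rho$ times the optimum. Hence one run satisfies \eqref{eq:sub} with probability at least $1/\rho$, and the best of $\lceil\rho\ln(2n)\rceil$ independent runs is a $\rho$-subroutine.

Since $\rho\le96\sqrt n$, there are at most $n^3$ runs over all guesses, blocks and sizes. Each needs at most $n^5+\lceil\sqrt Q\rceil+2$ queries, including the evaluations of $f(S)$ and of its output. As $Q\ge n^{10}$, the total number of queries is at most $Q$. This proves the upper bound $O(\alpha(w/\ln Q))$.

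For the lower bound, place the construction of Section~\ref{sec:lower} on a first block of $w$ elements, and make all remaining elements null. The partition reveals nothing about the planted set. Theorem~\ref{thm:lower}, with $w$ in place of $n$, shows that the ratio is at least $\alpha(w/\ln Q)/28$.

It remains to consider polynomial budgets. If $w=O(\log n)$, exhaustive search within a block is a $1$-subroutine with polynomially many queries, which gives a constant ratio. If $w/\log n$ is unbounded, then so is $\alpha(w/\ln Q)$ for every polynomial $Q$, and the lower bound excludes a constant ratio.\hfill$\square$

\section{Conclusion}\label{sec:conclusion}

We determined, up to a constant factor, how well a submodular order function can be maximized when its order is hidden. The constant-factor guarantees for this class depend on knowing the order. With polynomially many queries, that knowledge can be coarsened to blocks of logarithmic size, and no further. A hidden order still improves the optimal ratio over subadditivity alone, by a factor of $\Theta(\sqrt{\log n/\log\log n})$.

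Our results have limits that suggest further questions. First, the lower bounds concern value oracles. They do not imply hardness for explicitly given choice models, where the parameters may expose an order. Second, the upper bound in Theorem~\ref{thm:blocks} uses a strong order, and we do not know whether a weak order suffices.

Third, for matroid constraints we determine the polynomial-query ratio only up to logarithmic factors. Theorem~\ref{thm:lower} applies, and subadditivity gives ratio $2\sqrt n+1$ as follows. Repeatedly remove a basis of the remaining elements, $\lceil\sqrt n\rceil$ times. The elements left over have rank at most $\sqrt n$, so the best of the removed bases and the feasible singletons attains this ratio. Whether $O(\alpha(\nu))$ is achievable for every matroid remains open.

\appendix
\section*{Appendix}

\section{Proofs from Section~\ref{sec:prelim}}\label{app:prelim}

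\subsection{Proof of Lemma~\ref{lem:prefix}}

Part~(i) is a telescoping sum.

For part~(ii), let $B=X_{\prec i}$, $A=B\cup\{i\}$ and $C=X\setminus B$. Then $B\prec A\setminus B$ and $A\prec C$. The weak order property gives
\[
f(X\cup\{i\})-f(B\cup\{i\})\le f(X)-f(B),
\]
which rearranges to the claim.

For part~(iii), list $Y\setminus X$ as $o_1\prec\dots\prec o_r$. Let $Y_j=X\cup\{o_j,\dots,o_r\}$, with $Y_{r+1}=X$. The predecessors of $o_j$ in $Y_{j+1}$ are exactly the elements of $X_{\prec o_j}$. By part~(ii), $f(Y_j)-f(Y_{j+1})\le f(o_j\mid X_{\prec o_j})$. Summing over $j$ and using $f(Y)\le f(Y_1)$ gives the claim.

For part~(iv), the order property of $f(\,\cdot\mid D)$ is \eqref{eq:order} applied to $D\cup B\subseteq D\cup A$. For disjoint sets $A,B\subseteq Y$, we have
\begin{align*}
f(A\cup B\mid D)&=\sum_{i\in A\cup B}f\bigl(i\mid D\cup(A\cup B)_{\prec i}\bigr)\\
&\le\sum_{i\in A}f(i\mid D\cup A_{\prec i})+\sum_{i\in B}f(i\mid D\cup B_{\prec i})=f(A\mid D)+f(B\mid D).
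\end{align*}
Overlapping sets are handled by monotonicity.\hfill$\square$

\subsection{Proof of Lemma~\ref{lem:random}}

Arrange the elements of $A$ around a circle in uniformly random order, and cover the circle by $\lceil|A|/j\rceil$ fixed arcs of $j$ positions each. Each arc holds a uniformly random $j$-subset of $A$. By subadditivity,
\begin{equation}\label{eq:cover}
f(A)\le\lceil|A|/j\rceil\,\EE[f(U)].
\end{equation}
The first claim follows because $\lceil|A|/j\rceil\le2|A|/j$.

For the second claim, condition on $|R(k/n)|=r$, so that $R(k/n)$ is a uniformly random $r$-subset of $N$. If $r\le k$, its expected value is at most $u_k$ by monotonicity. If $r>k$, then \eqref{eq:cover} bounds its expected value by $\lceil r/k\rceil u_k$. In both cases the bound is at most $(1+r/k)u_k$, and $r$ has mean $k$.\hfill$\square$

\subsection{Proof of Lemma~\ref{lem:hide}}

Fix the random choices of the algorithm, and run it on $f_0$. This determines at most $Q+1$ sets, namely its queries and its output, none of which depends on $T$. With probability at least $1-(Q+1)/Q^2$ over $T$, the functions $f_T$ and $f_0$ agree on all these sets. In that event, the run on $f_T$ is identical, and its output has value at most $\max_{|S|\le k}f_0(S)$. Otherwise, the value exceeds this maximum by at most $k$.

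Since $k\le n\le Q$, we have $k(Q+1)/Q^2\le2$. Averaging over the random choices of the algorithm, and then fixing a suitable $T$, proves the lemma.\hfill$\square$

\section{Comparison with Monotone Subadditive Functions}\label{app:subadd}

\begin{proposition}\label{prop:subadd}
For monotone subadditive functions under a cardinality constraint, the optimal ratio with $Q$ queries lies between $\sqrt\nu/20$ and $33\sqrt\nu$.
\end{proposition}

\begin{proof}
We start with the upper bound. If $k>\sqrt{nL}$, then Lemma~\ref{lem:random} gives $u_k\ge\frac{k}{2n}f(N)\ge\OPT/(2\sqrt\nu)$. Otherwise, let $z=k/\sqrt{nL}$ and $\ell=\lceil2\sqrt\nu\rceil$. In the notation of Lemma~\ref{lem:sample}, we have $t\le zL/2$ and $q\ge z/2$. Since $z\ln(2/z)\le1$, the lemma gives ratio $11\ell\le33\sqrt\nu$.

For the lower bound, let $k=\lfloor\sqrt{nL}\rfloor$. For nonempty $S$, define
\[
f_0(S)=\max\Bigl\{\lceil2L\rceil,\ \frac{e^2k|S|}{n}\Bigr\},\qquad f_T(S)=\max\{f_0(S),\ |S\cap T|\}.
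\]
Both functions are monotone and subadditive, and $f_T\le f_0+k$. They differ at $S$ only if $|S\cap T|\ge m$, where $m=\lfloor f_0(S)\rfloor+1$. By \eqref{eq:tail}, this has probability at most $e^{-m}\le Q^{-2}$.

Feasible sets satisfy $f_0(S)\le8L$. By Lemma~\ref{lem:hide}, every algorithm has expected value at most $10L$ on some $f_T$, whereas $\OPT\ge k\ge\sqrt{nL}/2$.
\end{proof}

\section{Extension to a Budget Constraint}\label{app:budget}

Suppose that each element $i$ has a cost $c_i\in[0,1]$, and that a set is feasible if its total cost is at most $1$. A cardinality constraint is a special case, so Theorem~\ref{thm:lower} applies. The next result matches it whenever $\alpha(\nu)\ge\log n$, and in particular for all polynomial budgets.

\begin{proposition}\label{prop:budget}
For subadditive functions with a hidden weak submodular order, there is an algorithm under a budget constraint with ratio $O(\alpha(\nu)+\log n)$ that makes at most $Q$ queries.
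\end{proposition}

\begin{proof}
Let $K=\lceil\log_2n\rceil$. For $0\le j<K$, let $N_j$ contain the elements with cost in $(2^{-j-1},2^{-j}]$. Let $N_K$ contain the remaining elements, and note that $N_K$ is itself feasible.

For each $j<K$, pad $N_j$ with null elements to size $n$. Run the algorithm of Section~\ref{sec:combine} on it with cardinality $2^j$, and discard null elements from the output. The resulting set $S_j$ is feasible. We return the best of $S_0,\dots,S_{K-1}$ and $N_K$. This takes at most $K(n^5+\lceil\sqrt Q\rceil+1)+1\le Q$ queries.

Let $\rho_j$ be the ratio guaranteed for cardinality $2^j$. An optimal solution has fewer than $2^{j+1}$ elements in $N_j$, so these elements split into two sets of size at most $2^j$. By subadditivity,
\[
\OPT\le f(N_K)+2\sum_{j<K}\rho_j\,\EE[f(S_j)].
\]
Hence our ratio is at most $1+2\sum_{j<K}\rho_j$.

By \eqref{eq:small}, the indices with $2^j\le\kappa$ contribute at most $22\alpha/(1-2^{-1/2})+11K\le76\alpha+11K$ to the sum. For the other indices, $\rho_j=\psi(n/2^j)$, and $\psi(x/2)\le0.7\,\psi(x)$ for $x\ge2$. By \eqref{eq:large}, they contribute at most $48\alpha/0.3=160\alpha$. The ratio is therefore $O(\alpha+\log n)$.
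\end{proof}

\end{document}
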